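\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\OO{\mathcal O}
\newcommand\II{\mathcal I}
\newcommand\KK{\mathcal K}
\newcommand\CC{\mathbf C}
\newcommand\OC{\mathcal O_{\mathbf C}}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\DD{\mathbb D}
\newcommand\eps{\varepsilon}
\renewcommand\phi{\varphi}
\newcommand\Acris{A_{\mathrm{cris}}}
\DeclareMathOperator{\Ha}{Ha}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\HN}{HN}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\newcommand\muHa{{}^\mu\!\Ha}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
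\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The canonical filtration: a short proof]
{A short proof of the canonical filtration theorem for $p$-divisible $\OO$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\OO$ be an unramified extension of $\ZZ_p$ of degree $f$. Hernandez proved that
the $p^n$-torsion of a $p$-divisible $\OO$-module has a canonical filtration when its
$\mu$-ordinary Hasse invariant is below an explicit bound and $p$ is large compared
with the signature. We prove this theorem by one fixed point computation in a
Breuil--Kisin--Fargues module modulo $p$, followed by d\'evissage. The proof gives the
bound $1/(2p^{f(n-1)})$ for every odd $p$ and every signature. It also shows that, for
every $n$, the subgroups are steps of Fargues' Harder--Narasimhan filtration.
\end{abstract}

\maketitle
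\tableofcontents

\section{Introduction}

\subsection{History and statement}

The operator $U_p$ on overconvergent modular forms comes from a theorem of Lubin and
Katz \cite{Katz}: an elliptic curve that is not too supersingular has a distinguished
subgroup of order $p$. After work of Abbes--Mokrane, Andreatta--Gasbarri, Conrad and
Tian in higher dimension, Fargues proved the following local statement. Here and below,
$K$ is a complete real-valued extension of $\QQ_p$, with $v(p)=1$.

\begin{theorem}[Fargues \cite{Far}]
Let $p\geq5$, and let $G/\OO_K$ be a truncated $p$-divisible group of level $n$ and
dimension $d$, with $\Ha(G)<1/(2p^{n-1})$. Then the Harder--Narasimhan filtration of $G$
has a step of degree $nd-\frac{p^n-1}{p-1}\Ha(G)$ whose geometric points form a free
$\ZZ/p^n$-module of rank $d$.
\end{theorem}

On a Shimura variety with no ordinary locus this hypothesis never holds. Hernandez
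\cite{Her} found the right substitute, using the $\mu$-ordinary Hasse invariant of
\cite{GN,HerHa}.

Let $\OO$ be the unramified extension of $\ZZ_p$ of degree $f$, with Frobenius $\sigma$.
Let $\CC$ be the completed algebraic closure of $K$, and $\II$ the set of embeddings
$\OO\to\OC$. A $p$-divisible $\OO$-module $G$ has a signature
$(p_\tau,q_\tau)_{\tau\in\II}$, given by the ranks of $\omega_{G,\tau}$ and
$\omega_{G^D,\tau}$; the sum $h=p_\tau+q_\tau$ is constant. It has partial Hasse
invariants, with truncated valuations $\Ha_\tau(G)\in[0,1]$. Their product has truncated
valuation $\muHa(G)\geq\Ha_\tau(G)$. For a finite flat $\OO$-module $X$, let
$\deg_\tau X$ be the valuation of the Fitting ideal of $\omega_{X,\tau}$. Put
\[
\deg X=\sum_{\tau}\deg_\tau X,\qquad
\Deg_\tau X=\sum_{j=0}^{f-1}p^j\deg_{\sigma^{-j}\tau}X,\qquad
D_\tau=\sum_{j=0}^{f-1}p^j\min(p_\tau,p_{\sigma^{-j}\tau}).
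\]
The functions $\deg$ and $\Deg_\tau$ define Harder--Narasimhan filtrations, written
$\HN$ \cite{FarHN} and $\HN_\tau$. All these invariants are computed over $\OC$. Sums,
intersections and torsion subgroups of finite flat groups are formed on $\CC$-points
and followed by schematic closure.

\begin{theorem}\label{main}
Let $p$ be odd and $n\geq1$. Let $G/\OO_K$ be a $p$-divisible $\OO$-module, possibly
truncated of level at least $n$, such that
\[
\muHa(G)<\frac1{2p^{f(n-1)}}.
\]
Put $\eta_\tau=\frac{p^{nf}-1}{p^f-1}\Ha_\tau(G)$. There are finite flat
sub-$\OO$-modules $\Fil_\tau G[p^n]\subset G[p^n]$, for $\tau\in\II$, with the following
properties.
\begin{enumerate}
\item The $\CC$-points of $\Fil_\tau G[p^n]$ form a free $\OO/p^n$-module of rank
$p_\tau$. One has $\Fil_\tau G[p^n]\subset\Fil_{\tau'}G[p^n]$ if and only if
$p_\tau\leq p_{\tau'}$.
\item $\Deg_\tau\Fil_\tau G[p^n]\geq nD_\tau-\eta_\tau$, with equality if $n=1$. Also
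$\deg\Fil_\tau G[p^n]\geq n\sum_{i\in\II}\min(p_\tau,p_i)-\eta_\tau$.
\item $\Fil_\tau G[p^n]$ is a step of both filtrations $\HN_\tau$ and $\HN$ of $G[p^n]$.
\item The orthogonal of $\Fil_\tau G[p^n]$ is $\Fil_\tau G^D[p^n]$. For $0<l<n$, the
$p^l$-torsion of $\Fil_\tau G[p^n]$ is $\Fil_\tau G[p^l]$, and the quotient by it is
$\Fil_\tau G'[p^{n-l}]$, where $G'=G/\Fil_\tau G[p^l]$.
\item Let $\eps\in v(\CC^\times)$ satisfy $\eta_\tau\leq\eps<1-\frac1{p-1}$. Then the
points of $\Fil_\tau G[p^n]$ form the kernel of the Hodge--Tate map
$G[p^n](\CC)\to\omega_{G^D,\tau}/p^{n-\eps}$, and no other sub-$\OO$-module of $G[p^n]$
of the same order has $\Deg_\tau\geq nD_\tau-\eps$.
\item Suppose $n=mf$, and let $r_\tau=\#\{i\in\II: q_i\leq q_\tau\}$. Then the special
fibre of
\[
\KK_m=\sum_\tau(\Fil_\tau G[p^n])[p^{mr_\tau}]
\]
is the kernel of the iterated Frobenius $F^{n}$.
\end{enumerate}
\end{theorem}

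This contains the main theorem of \cite{Her}, both in its introductory form
(Th\'eor\`eme 1.2, where $p>4h$) and in its precise form (Th\'eor\`eme 8.8); see
Remark \ref{compare}. It goes further in two respects. No condition relates $p$ to the
signature. And the assertion about $\HN$ in (3) is obtained in \cite{Her} only for $n=1$
or under a smaller bound.

\subsection{Construction of the filtration}

In \cite{Her} the subgroup of $G[p]$ is defined as the kernel of a Hodge--Tate map. Its
height is found by applying Faltings' comparison theorem to an exterior power of the
crystal and to a modification of it, and by dividing by Lubin--Tate periods. Its degree
is then computed with Raynaud group schemes. These steps impose the conditions on $p$.
At higher level, the Harder--Narasimhan property requires a case analysis of the possible
polygons.

We work instead in the Breuil--Kisin--Fargues module of $G[p]$. A divided Frobenius
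$\psi$ acts on its $q_\tau$-th exterior power. There is a decomposable vector $e$ with
$\psi(e)$ close to $ae$, where $a$ is the Hasse invariant. The limit
\[
x=\lim_{s\to\infty}(a^{-1}\psi)^s(e)
\]
is decomposable, so it defines a subgroup. The single equation $\psi(x)=ax$ gives both
the degree of this subgroup and a bound for the Hasse invariant of the quotient.

The rest is d\'evissage. The canonical subgroup of level $n$ is a successive extension
of canonical subgroups of level one, and the quotient of $G[p^n]$ by it is a successive
extension of the corresponding quotients. One slope separates the pieces of the first
kind from those of the second. This proves (3), and with it the inclusions between the
subgroups and their descent to $\OO_K$. For (6) we filter $\KK_m$ in two different
orders.

Several of these ideas have earlier sources. For $f=1$ and a discretely valued base,
Hattori \cite{Hat} constructs the canonical subgroup by lifting the conjugate filtration
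to a Frobenius-stable summand of a Breuil--Kisin module. Nath \cite{Nath} obtains
canonical parabolic reductions for general reductive groups by iterating Frobenius on a
flag variety, and identifies them at level one with the filtration of \cite{Her} where
both are defined. Our fixed point is a version of these arguments in Pl\"ucker
coordinates. Nath's main local theorem holds over much more general bases, but for $f>1$
its radius is not explicit, so it does not give Theorem \ref{main}. The use of a
decomposable eigenvector goes back to Katz's Hodge--Newton decomposition
\cite{KatzSlope}, and the divided exterior power to \cite{GN,HerHa}. The induction on
$n$, the comparison of Hasse invariants along an isogeny and the argument for (5) follow
\cite{Far,Her}. The estimates of Lemma \ref{slopes} are of the kind used by Bijakowski
\cite{Bij}, who also computed the partial degrees of the filtration, assuming that it
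exists \cite{BijRef}.

The proof uses the general classification of $p$-divisible groups over $\OC$
(Theorem \ref{bkf}) and the formalism of Harder--Narasimhan filtrations. Two more results
are quoted, each for one assertion: the equality $\Ha_\tau(G^D)=\Ha_\tau(G)$ for the
duality in (4), and Fargues' bound on the Hodge--Tate cokernel for (5). From \cite{Her}
we take only definitions. We do not revisit the passage to families made there.

\subsection{Description of the article}

Section \ref{s2} fixes the dictionary between groups and modules, and Section \ref{s3}
translates the Hasse invariants. Section \ref{s4} constructs the subgroups of $G[p]$.
Section \ref{s5} contains the slope estimates, and Section \ref{s6} proves
Theorem \ref{main}. The appendix reduces truncated groups to $p$-divisible ones.

\section{Notation and setting}\label{s2}

We assume that $p$ is odd and put $P=p^f$. Until \S\ref{end}, the base is $\OC$ and
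$p$-divisible groups are not truncated.

Let $R=\OC^\flat$. It is a perfect complete valuation ring, and $t=p^\flat\in R$ has
valuation $1$. Let $A=W(R)$, with its bijective Frobenius $\phi$, and let $\xi=[t]-p$.
Then $A/\xi=\OC$ and $A/p=R$, and the identification $\OC/p=R/t$ respects truncated
valuations. A bar denotes reduction modulo $p$. For $j\geq1$, the element $\phi^j(\xi)$
is $p$ times a unit of $\Acris$.

\begin{theorem}[Fargues, Lau; {\cite[Theorem 1.5, Corollary 1.6]{Lau}}]\label{bkf}
\leavevmode
\begin{enumerate}
\item[(a)] There is an anti-equivalence $G\mapsto M(G)$ from $p$-divisible groups over
$\OC$ to finite free $A$-modules $M$ with a semilinear map $\phi$ such that
$\xi M\subset\phi(M)$.
\item[(b)] Put $M=M(G)$ and $N=\phi(M)\simeq\phi^*M$. The value at $\Acris$ of the
contravariant Dieudonn\'e crystal of $G$ is naturally $\Acris\otimes_AN$. Its Frobenius
is $\phi\otimes\phi$, and its Hodge filtration is $\xi M/\xi N\subset N/\xi N$. Thus
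$\omega_G\simeq M/N$ and $\Lie G^D\simeq N/\xi M$.
\item[(c)] The rule $M(\Ker(G\to G'))=\Coker(M(G')\to M(G))$, for isogenies $G\to G'$,
defines an exact functor on finite flat commutative $p$-groups. It is an anti-equivalence
onto the finitely presented $p$-power torsion $A$-modules $M$ of projective dimension at
most $1$, with an injective semilinear $\phi$ such that $\xi M\subset\phi(M)$.
\end{enumerate}
\end{theorem}

Part (b) is the way the functor is constructed in \cite{Lau}. Taking cokernels in (b)
gives, for finite $X$, a natural isomorphism $\omega_X\simeq M(X)/\phi M(X)$. It also
shows that $M(X)\otimes_AW(\kappa)$ is the Dieudonn\'e module of the special fibre of
$X$, where $\kappa$ is the residue field of $\CC$. If $pX=0$, then $M(X)$ is free over
$R$, of rank $\log_p|X|$.

Each $i\in\II$ lifts uniquely to a map $\OO\to A$. An action of $\OO$ therefore amounts
to a grading $M=\bigoplus_iM_i$ with $\phi(M_{\sigma^{-1}i})\subset M_i$.

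By a \emph{finite $\OO$-module} we mean the kernel $X$ of an isogeny of $p$-divisible
$\OO$-modules. Its height $\Ht X$ is the length of the $\OO$-module $X(\CC)$.
\emph{Subgroups} are finite, flat and $\OO$-stable. The next lemma is well known
(see \cite{FarHN} and \cite[\S1.3]{Bij}); we check it over $\OC$.

\begin{lemma}\label{deg}
Let $X$ and $Y$ be finite $\OO$-modules.
\begin{enumerate}
\item[(i)] The function $\deg_i$ is additive in exact sequences, and
$\deg_iX+\deg_iX^D=\Ht X$. So $\deg_i$ and $\Ht-\deg_i$ are nonnegative, and neither
increases on passing to a subgroup or a quotient.
\item[(ii)] If $pX=0$, then $\Deg_\tau X=v(\det(\phi^f\mid M(X)_\tau))$.
\item[(iii)] If $pX=0$ and a morphism $X\to Y$ is bijective on $\CC$-points, then
$\Deg_\tau X\leq\Deg_\tau Y$ and $\deg X\leq\deg Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $pX=0$, each $M(X)_i$ has rank $\Ht X$, because $\phi$ is injective. Then $\deg_iX$
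is the valuation of the determinant of $\phi:M(X)_{\sigma^{-1}i}\to M(X)_i$. This gives
(ii).

Additivity follows from the snake lemma applied to $\phi$. For the formula in (i) we may
therefore assume that $X=\Ker(G\to G')$ is killed by $p$. The determinant of
$M(G')_i\to M(G)_i$ is then $p^{\Ht X}$, up to a unit. Reduce it modulo $\xi$ and use
the exact sequence $0\to\Lie G^D\to M(G)/\xi\to\omega_G\to0$. The determinants on the
two outer terms have valuations $\deg_iX^D$ and $\deg_iX$.

In (iii), $X\to Y$ is an epimorphism in the category of finite flat groups, so
$u:M(Y)\to M(X)$ is a monomorphism. Its kernel is again an object of the category in
Theorem \ref{bkf}(c), so $u$ is injective. Taking determinants in $u\phi^f=\phi^fu$ gives
\[
\Deg_\tau Y-\Deg_\tau X=(P-1)\,v(\det u_\tau)\geq0 .
\]
Summing over $\tau$ gives the inequality for $\deg$.
\end{proof}

In particular, for every subgroup $X\subset G[p^n]$,
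\begin{equation}\label{max}
\deg_iX\leq\min(\Ht X,\,np_i).
\end{equation}
Recall also that isogenous $p$-divisible $\OO$-modules over $\OC$ have the same
signature, since an isogeny induces an isomorphism on $\omega[1/p]$.

\section{$\mu$-ordinary Hasse invariants}\label{s3}

Fix a $p$-divisible $\OO$-module $G$ and an embedding $\tau$. Put
\[
q=q_\tau,\qquad c_i=\max(0,q-q_i)=p_i-\min(p_\tau,p_i),\qquad k_\tau=\sum_ic_i.
\]

We recall the definition of $\Ha_\tau(G)$ from \cite{HerHa} and \cite[\S5.11]{Her}. It
is written there with $V$ on the covariant crystal, and we transpose it. Take the $q$-th
exterior power of the $\tau$-part of the contravariant crystal, evaluated at $\Acris$.
On it, $F^f$ is divisible by $p^{k_\tau}$. The operator $p^{-k_\tau}F^f$ induces a
semilinear endomorphism of the quotient line $\det(\Lie G^D)_\tau\otimes\OC/p$, and
$\Ha_\tau(G)$ is the truncated valuation of this endomorphism.

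Let $M=M(G)$ and $N_i=\phi(M_{\sigma^{-1}i})$. The quotient $M_i/N_i$ is free of rank
$p_i$ over $A/\xi$, and $A$ is local. So $M_i$ has a basis $e_1,\dots,e_h$ such that
\begin{equation}\label{basis}
e_1,\dots,e_{q_i},\ \xi e_{q_i+1},\dots,\xi e_h\quad\text{is a basis of }N_i.
\end{equation}
Hence $\bigwedge^q\phi:\bigwedge^qM_{\sigma^{-1}i}\to\bigwedge^qM_i$ is divisible by
$\xi^{c_i}$. Composing the $f$ divided maps gives a $\phi^f$-semilinear endomorphism of
$\Lambda=\bigwedge^qM_\tau$:
\[
\psi=\gamma^{-1}\textstyle\bigwedge^q\phi^f,\qquad
\gamma=\displaystyle\prod_{j=1}^{f-1}\phi^j(\xi)^{c_{\sigma^{-j}\tau}}.
\]
Take the basis \eqref{basis} for $i=\tau$, and put $e=e_1\wedge\dots\wedge e_q$. The last
of the $f$ maps is not divided, since $c_\tau=0$. Therefore
\begin{equation}\label{rankone}
\psi(\Lambda)\subset\textstyle\bigwedge^qN_\tau\subset Ae+\xi\Lambda.
\end{equation}
We keep the names $\psi$ and $e$ on $\bar\Lambda=\Lambda/p\Lambda$.

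\begin{lemma}\label{hasse}
Choose $a\in R$ with $\psi(e)\equiv ae\pmod{t\bar\Lambda}$. Then
$\Ha_\tau(G)=\min(1,v(a))$.
\end{lemma}

\begin{proof}
In $\Acris$, the element $\gamma$ is $p^{k_\tau}$ times a unit. By
Theorem \ref{bkf}(b), the operator $p^{-k_\tau}F^f$ is thus a unit multiple of the
operator induced by $\psi$ on $\Acris\otimes\bigwedge^qN_\tau$. The projection
$\bigwedge^qN_\tau\to\det(N_\tau/\xi M_\tau)=\det(\Lie G^D)_\tau$ takes the coefficient
of $e$ modulo $\xi$. For $\psi(e)$, this coefficient is $a$ modulo $(p,\xi)$.
\end{proof}

\begin{remark}\label{levelone}
The operator $\psi$ on $\bar\Lambda$ and the line spanned by $e$ in $\bar\Lambda/t$
depend only on $\bar M=M(G[p])$. So $\Ha_\tau(G)$ depends only on $G[p]$. For truncated
groups, \cite{HerHa} defines this number in level greater than $k_\tau$, compatibly with
truncation. By Lemma \ref{lift}, the definition extends to every level.
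\end{remark}

\section{Canonical filtration of the $p$-torsion}\label{s4}

\begin{theorem}\label{one}
Suppose that $w=\Ha_\tau(G)<\frac12$. There is a subgroup $C=C_\tau(G)$ of $G[p]$ with
\[
\Ht C=p_\tau,\qquad \Deg_\tau C=D_\tau-w.
\]
If moreover $w<\frac1{P+1}$, then $\Ha_\tau(G/C)\leq Pw$.
\end{theorem}

\begin{proof}
\emph{The fixed point.} Take $a$ as in Lemma \ref{hasse}, so that $v(a)=w$. Consider the
additive map $T=a^{-1}\psi$ on $\bar\Lambda[1/t]$. Write $v(y)$ for the least valuation
of a coordinate of $y$. Then
\[
v(Te-e)\geq1-w,\qquad v(Ty)\geq Pv(y)-w.
\]
If $v(y)\geq1-w$, it follows that $v(Ty)\geq v(y)+(1-2w)$. So the differences
$T^{s+1}e-T^se=T^s(Te-e)$ have positive valuation and tend to $0$. The limit $x$ of the
$T^se$ is congruent to $e$ modulo the maximal ideal. It is therefore a primitive vector
of $\bar\Lambda$, and
\begin{equation}\label{eigen}
\psi(x)=ax.
\end{equation}
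Each $T^se$ is decomposable, because $T$ is a scalar multiple of $\bigwedge^q\phi^f$.
The Pl\"ucker relations pass to the limit, so $x$ is decomposable.

\emph{The subgroup.} Let $U\subset\bar M_\tau[1/t]$ be the $q$-dimensional subspace
defined by $x$. The map $\phi$ is bijective on $\bar M[1/t]$, and $\phi^f(U)=U$ by
\eqref{eigen}. Put
\[
L_{\sigma^j\tau}=\bar M_{\sigma^j\tau}\cap\phi^j(U),\qquad L=\bigoplus_iL_i.
\]
Each $L_i$ is saturated, hence a direct summand of rank $q$, and $\bigwedge^qL_\tau=Rx$.
An element $y\in\bar M$ lies in $L$ if and only if $\phi(y)$ does.

Let $M'\subset M$ be the inverse image of $L$. It is graded and $\phi$-stable. It is
free, as one sees by lifting a basis of $\bar M$ adapted to $L$. If $y\in M'$, then
$\xi y=\phi(z)$ for some $z\in M$; since $\phi(\bar z)\in L$, we have $z\in M'$. So
$M'=M(G')$ for a $p$-divisible $\OO$-module $G'$. The inclusions
$pM\subset M'\subset M$ give an isogeny $G\to G'$ whose kernel $C$ lies in $G[p]$, and
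$M(C)=\bar M/L$. In particular $\Ht C=h-q=p_\tau$.

\emph{Its degree.} By \eqref{eigen}, the determinant of $\phi^f$ on $L_\tau$ has
valuation $v(\bar\gamma)+w$. Lemma \ref{deg}(ii) gives
\[
\Deg_\tau C=\Deg_\tau G[p]-v(\bar\gamma)-w
=\sum_{j=0}^{f-1}p^j(p_{\sigma^{-j}\tau}-c_{\sigma^{-j}\tau})-w=D_\tau-w.
\]

\emph{The quotient.} Define $\Lambda',\psi',e',a'$ for $G'$ as in Section \ref{s3}. The
inclusion $M'\subset M$ induces a map $u:\bar\Lambda'\to\bar\Lambda$ with image $Rx$.
The two groups have the same signature, so $u\psi'=\psi u$. Write $u(e')=bx$. By
\eqref{rankone} for $G'$,
\[
ax=\psi(x)\in u(\psi'\bar\Lambda')\subset(bR+tR)\,x.
\]
Hence $v(b)\leq w$. Now apply $u$ to the congruence
$\psi'(e')\equiv a'e'\pmod{t\bar\Lambda'}$. This gives $b^Pa\equiv a'b\pmod t$. If
$(P+1)w<1$, the left side has valuation less than $1$, and therefore
$v(a')=w+(P-1)v(b)\leq Pw$.
\end{proof}

We record what the degree formula says about each embedding. Put $E=G[p]/C$ and
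$\delta_i=\min(p_\tau,p_i)-\deg_iC$. By \eqref{max} and the theorem,
\begin{equation}\label{defect}
\delta_i\geq0,\qquad\sum_{j=0}^{f-1}p^j\delta_{\sigma^{-j}\tau}=w.
\end{equation}
Moreover,
\begin{equation}\label{defect2}
\Ht C-\deg_iC=\delta_i\ \text{ if }p_i\geq p_\tau,\qquad
\deg_iE=\delta_i\ \text{ if }p_i\leq p_\tau.
\end{equation}

\section{Harder--Narasimhan polygons}\label{s5}

Let $d$ be either $\deg$ or $\Deg_\tau$. Write $d=\sum_i\nu_i\deg_i$; in both cases
$\nu_\tau=1$. Put
\[
\lambda=\sum_{i:\,p_i\geq p_\tau}\nu_i-\frac12,\qquad\chi=d-\lambda\Ht.
\]
The additive function $\chi$ depends only on $d$, $\tau$ and the signature. It is thus
the same for all groups isogenous to $G$.

Call a finite $\OO$-module killed by $p$ \emph{positive} if $\chi>0$ on all its nonzero
quotients, and \emph{negative} if $\chi<0$ on all its nonzero subgroups.

\begin{lemma}\label{slopes}
In Theorem \ref{one}, $C$ is positive and $E=G[p]/C$ is negative.
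\end{lemma}

\begin{proof}
By \eqref{defect}, $\sum_i\nu_i\delta_i\leq w<\frac12$. We use \eqref{defect2} and
Lemma \ref{deg}(i).

Let $X$ be a nonzero quotient of $C$. Then $\deg_iX\geq\Ht X-\delta_i$ if
$p_i\geq p_\tau$, and $\deg_iX\geq0$ otherwise. So $\chi(X)\geq\frac12\Ht X-w>0$.

Let $Y$ be a nonzero subgroup of $E$. Then $\deg_iY\leq\delta_i$ if $p_i\leq p_\tau$,
and $\deg_iY\leq\Ht Y$ otherwise. Since $\nu_\tau=1$, we have
$\sum_{p_i>p_\tau}\nu_i\leq\lambda-\frac12$. So $\chi(Y)\leq w-\frac12\Ht Y<0$.
\end{proof}

The Harder--Narasimhan polygon of a finite $\OO$-module $Z$ for $d$ is, up to
normalisation, the concave envelope of the points $(\Ht H,d(H))$ for $H\subset Z$. Its
vertices come from the steps of the filtration. For $\HN$ one allows a priori subgroups
that are not $\OO$-stable. This changes nothing, because the steps are $\OO$-stable by
functoriality.

\begin{lemma}\label{devissage}
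Let $0=Z_0\subset\dots\subset Z_r=Z$ be a filtration by subgroups. Suppose that
$Z_j/Z_{j-1}$ is positive for $j\leq s$ and negative for $j>s$. Then $\chi(H)<\chi(Z_s)$
for every subgroup $H\neq Z_s$ of $Z$, and $Z_s$ is a step of the Harder--Narasimhan
filtration of $Z$ for $d$.
\end{lemma}

\begin{proof}
Let $H_j=H\cap Z_j$, and let $Y_j\subset Z_j/Z_{j-1}$ be the closure of the image of
$H_j(\CC)$. The map $H_j/H_{j-1}\to Y_j$ is bijective on points. By
Lemma \ref{deg}(iii) and the hypothesis,
\[
\chi(H)\leq\sum_j\chi(Y_j)\leq\sum_{j\leq s}\chi(Z_j/Z_{j-1})=\chi(Z_s).
\]
The second inequality is strict unless $Y_j=Z_j/Z_{j-1}$ for $j\leq s$ and $Y_j=0$ for
$j>s$, that is, unless $H=Z_s$. Finally, $\chi$ is a linear function of $(\Ht,d)$,
increasing in $d$, so it attains its maximum at a vertex of the polygon. The step giving
this vertex must be $Z_s$.
\end{proof}

In particular, $C_\tau(G)$ is the step of height $p_\tau$ of $G[p]$. It does not depend
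on the choices made in its construction.

\section{Higher canonical filtration}\label{s6}

\subsection{Induction}

Suppose that $w=\Ha_\tau(G)<1/(2P^{n-1})$. Define
\[
G_0=G,\qquad G_{j+1}=G_j/C_\tau(G_j),\qquad w_j=\Ha_\tau(G_j)\qquad(0\leq j<n).
\]
This is legitimate. For $j\leq n-2$ we have $P^jw<\frac1{2P}<\frac1{P+1}$, so
Theorem \ref{one} gives by induction
\begin{equation}\label{wj}
w_j\leq P^jw<\tfrac12\qquad(0\leq j<n).
\end{equation}
Let $C_\tau^j=C_\tau^j(G)$ be the kernel of $G\to G_j$. It is a subgroup of $G[p^j]$ of
height $jp_\tau$. By construction,
\begin{equation}\label{quot}
C^{j+1}_\tau/C^j_\tau=C_\tau(G_j),\qquad C_\tau^n/C_\tau^l=C_\tau^{n-l}(G_l).
\end{equation}

\begin{theorem}\label{higher}
The subgroup $C_\tau^n$ has the following properties.
\begin{enumerate}
\item[(a)] $\Deg_\tau C_\tau^n=nD_\tau-\sum_{j<n}w_j$ and
$\deg C_\tau^n\geq n\sum_i\min(p_\tau,p_i)-\sum_{j<n}w_j$. Here
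$\sum_{j<n}w_j\leq\eta_\tau$.
\item[(b)] It is a step of the filtrations $\HN$ and $\HN_\tau$ of $G[p^n]$.
\item[(c)] $C_\tau^n(\CC)$ is free of rank $p_\tau$ over $\OO/p^n$, and its
$p^l$-torsion is $C_\tau^l(\CC)$ for $l\leq n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows by additivity from \eqref{defect}, \eqref{wj} and \eqref{quot}.

For (b), put $E_j=G_j[p]/C_\tau(G_j)=p^{-1}C_\tau^j/C_\tau^{j+1}$. Consider the filtration
\[
0\subset C_\tau^1\subset\dots\subset C_\tau^n\subset p^{-1}C_\tau^{n-1}
\subset p^{-2}C_\tau^{n-2}\subset\dots\subset p^{-n}C_\tau^0=G[p^n].
\]
Its first $n$ graded pieces are the $C_\tau(G_j)$. The other $n$ are the $E_j$, because
multiplication by $p^{n-j-1}$ identifies
$p^{-(n-j)}C_\tau^j/p^{-(n-j-1)}C_\tau^{j+1}$ with $E_j$. Now apply
Lemmas \ref{slopes} and \ref{devissage}.

For (c), we show by induction on $n$ that $C_\tau^n(\CC)[p]=C_\tau^1(\CC)$. Let $n\geq2$,
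and let $X=E_0\cap C_\tau(G_1)$, the intersection being taken in $G_1$. By
\eqref{defect}, \eqref{defect2} and Lemma \ref{deg}(i),
\[
\deg_\tau X\leq w_0,\qquad\Ht X-\deg_\tau X\leq w_1.
\]
So $\Ht X<1$, and $X=0$. A point of $C_\tau^n$ killed by $p$ maps into $E_0$. It also
maps into $C_\tau(G_1)$, by the induction hypothesis for $G_1$. It therefore lies in
$C_\tau^1$.

Thus $C_\tau^n(\CC)$ is a sum of $p_\tau$ cyclic modules killed by $p^n$, of total length
$np_\tau$. So it is free. Its $p^l$-torsion contains $C^l_\tau(\CC)$ and has the same
length.
\end{proof}

Suppose that the hypothesis holds for two embeddings $\tau$ and $\tau'$. Then
$C_\tau^n$ and $C_{\tau'}^n$ are steps of the same filtration $\HN$, so
\begin{equation}\label{nested}
C_\tau^n\subset C_{\tau'}^n\iff p_\tau\leq p_{\tau'}.
\end{equation}

\subsection{Kernel of the Hodge--Tate map}

The Hodge--Tate map $\alpha:X(\CC)\to\omega_{X^D}$ views a point as a character
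$X^D\to\mathbb G_m$ and pulls back the invariant differential. It is functorial in $X$.
Fargues \cite[Th\'eor\`eme 3]{Far} proved that, for $X=G[p^n]$ and $p$ odd, the cokernel
of $\alpha\otimes1:X(\CC)\otimes\OC\to\omega_{X^D}$ is killed by $p^{1/(p-1)}$.

\begin{proposition}\label{HT}
Keep the hypothesis of Theorem \ref{higher}, and let $\eps\in v(\CC^\times)$ satisfy
$\eta_\tau\leq\eps<1-\frac1{p-1}$. Put $\omega=\omega_{G^D,\tau}$. The map
$\alpha_\eps:G[p^n](\CC)\to\omega/p^{n-\eps}\omega$ induced by $\alpha$ has kernel
$C_\tau^n(\CC)$. Moreover, $C_\tau^n$ is the only subgroup $H\subset G[p^n]$ with
$\Ht H=np_\tau$ and $\Deg_\tau H\geq nD_\tau-\eps$.
\end{proposition}

\begin{proof}
Let $H$ be such a subgroup. By \eqref{max}, $\deg_iH\leq n\min(p_\tau,p_i)$ for all $i$.
Hence $\deg_\tau H^D=np_\tau-\deg_\tau H\leq\eps$. So $p^\eps$ kills
$\omega_{H^D,\tau}$, whose image in $\omega/p^n\omega$ must lie in
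$p^{n-\eps}\omega/p^n\omega$. Thus $\alpha_\eps$ vanishes on $H(\CC)$.

This applies to $C_\tau^n$. So $\alpha_\eps$ factors through
$Q=G[p^n](\CC)/C^n_\tau(\CC)$, which is free of rank $q$ over $\OO/p^n$. Both assertions
follow once we know that $\alpha_\eps$ is injective on $Q$.

If it is not, there is a basis $z_1,\dots,z_q$ of $Q$ with
$\alpha_\eps(p^{n-1}z_1)=0$. Then $\alpha_\eps(z_1)\equiv0\pmod{p^{1-\eps}}$. As $\omega$
has rank $q$, some surjective linear form $\omega\to\OC$ vanishes on chosen lifts of
$\alpha_\eps(z_2),\dots,\alpha_\eps(z_q)$. It maps the cokernel of $\alpha\otimes1$ onto
$\OC/p^{1-\eps}$. This contradicts Fargues' bound, because $1-\eps>\frac1{p-1}$.
\end{proof}

\subsection{Deformations of Frobenius}

\begin{proposition}\label{frob}
Let $n=mf$, and suppose that $\Ha_\tau(G)<1/(2P^{n-1})$ for all $\tau$. Then the special
fibre of $\KK=\sum_\tau C_\tau^{mr_\tau}$ is $\Ker F^n$.
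\end{proposition}

\begin{proof}
By Theorem \ref{higher}(c) and \eqref{nested}, we can identify $G[p^n](\CC)$ with
$(p^{-n}\OO/\OO)^h$ so that $C_\tau^j(\CC)=(p^{-j}\OO/\OO)^{p_\tau}\times0$ for all
$\tau$ and all $j\leq n$.

Let $(\tau_1,\dots,\tau_n)$ be a list in which each embedding occurs $m$ times. Define
subgroups $0=H_0\subset\dots\subset H_n$ by
\[
H_j(\CC)=\bigoplus_{s=1}^hp^{-\rho(j,s)}\OO/\OO,\qquad
\rho(j,s)=\#\{l\leq j:p_{\tau_l}\geq s\}.
\]
Since $r_\tau=\#\{i:p_i\geq p_\tau\}$, we have
$\rho(n,s)=\max\{mr_\tau:p_\tau\geq s\}$, with $\max\emptyset=0$. So $H_n=\KK$ for every
list. The quotient $X_j=H_j/H_{j-1}$ is a subgroup of $(G/H_{j-1})[p]$ of height
$p_{\tau_j}$. By \eqref{max}, every term of
\[
\Delta=\sum_{j=1}^n\sum_{i\in\II}\bigl(\min(p_{\tau_j},p_i)-\deg_iX_j\bigr)
\]
is nonnegative. By additivity, $\Delta=m\sum_{\tau,i}\min(p_\tau,p_i)-\deg\KK$ does not
depend on the list.

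First order the list so that $p_{\tau_1}\geq\dots\geq p_{\tau_n}$. Then
$C^j_{\tau_j}\subset H_j$ and $C^{j-1}_{\tau_j}\subset H_{j-1}$, and the map
$C^j_{\tau_j}/C^{j-1}_{\tau_j}\to X_j$ is bijective on points. By
Lemma \ref{deg}(iii), \eqref{defect} and \eqref{wj},
\[
\Delta\leq\sum_{j=1}^nP^{j-1}\Ha_{\tau_j}(G)<\frac12\sum_{j=1}^nP^{j-n}<1.
\]

Now fix any $\tau_0\in\II$, and take the list $\tau_j=\sigma^j\tau_0$. As $\Delta<1$, we
have $\deg_{\tau_j}X_j>p_{\tau_j}-1$. The map
$\phi:M(X_j)_{\tau_{j-1}}\to M(X_j)_{\tau_j}$ has $p_{\tau_j}$ elementary divisors. Their
valuations are at most $1$ and add up to $\deg_{\tau_j}X_j$, so they are all positive.
This map therefore vanishes modulo the maximal ideal of $R$.

Let $\DD^j=M(\KK/H_j)\otimes_AW(\kappa)$. These Dieudonn\'e modules form a filtration
$\DD^0\supset\dots\supset\DD^n=0$ with $\DD^{j-1}/\DD^j=M(X_j)\otimes_R\kappa$. We have
just shown that
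\[
\phi(\DD^{j-1}_{\tau_{j-1}})\subset\DD^j_{\tau_j}.
\]
So $\phi^n$ kills $\DD^0_{\tau_0}$. Since $\tau_0$ was arbitrary, $F^n$ kills the special
fibre of $\KK$. Finally, $\KK$ has order $P^{m\sum_\tau p_\tau}=p^{n\dim G}$, which is
the order of $\Ker F^n$.
\end{proof}

\subsection{The main theorem}\label{end}

\begin{proof}[Proof of Theorem \ref{main}]
First let $K=\CC$. By Lemma \ref{lift} we may assume that $G$ is not truncated. (For a
truncated group, $G'[p^{n-l}]$ in (4) means $p^{-(n-l)}H/H$, with
$H=\Fil_\tau G[p^l]$.) As $\Ha_\tau(G)\leq\muHa(G)$, we can put
$\Fil_\tau G[p^n]=C_\tau^n$ for every $\tau$.

Assertions (1), (2) and (3) are Theorem \ref{higher} and \eqref{nested}. By (3), the
subgroups depend only on $G[p^n]$. The statements of (4) on torsion and quotients are
Theorem \ref{higher}(c) and \eqref{quot}. For duality, $\Ha_\tau(G^D)=\Ha_\tau(G)$ by
\cite{HerHa}, so $C_\tau^n(G^D)$ is defined. The filtration $\HN$ of $G^D[p^n]$ is the
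orthogonal of that of $G[p^n]$ \cite{FarHN}. Hence $C_\tau^n(G^D)$ and
$(C_\tau^n)^\perp$ are both its step of height $nq_\tau$. Assertions (5) and (6) are
Propositions \ref{HT} and \ref{frob}.

For general $K$, the group $\Gal(\bar K/K)$ preserves the order and the degree $\deg$ of
subgroups of $G[p^n]_{\OC}$. It therefore fixes each step of $\HN$. So
$C_\tau^n(\CC)\subset G[p^n](\bar K)$ defines a subgroup of the generic fibre over $K$.
Its schematic closure over $\OO_K$ has base change $C^n_\tau$, and all the assertions can
be checked after this base change.
\end{proof}

\begin{remark}\label{compare}
The precise theorem \cite[Th\'eor\`eme 8.8]{Her} assumes, for each $\tau$ with
$0<q_\tau<h$, that
\[
\muHa(G)<\frac1{P^{n-1}}\min\Bigl(\frac12,\,1+K_\tau-\frac{2q_\tau}{p-1}\Bigr),
\quad\text{where } K_\tau=\frac{v(\bar\gamma)}{P-1}.
\]
It asserts uniqueness, and describes the Hodge--Tate kernel for
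$\eps=\frac{P^n-1}{P-1}\muHa(G)$. This value of $\eps$ is allowed in (5). Indeed,
$c_i\leq q_\tau$ gives $K_\tau\leq q_\tau(\frac1{p-1}-\frac1{P-1})$. So if such a $\tau$
exists, then
\[
0\leq\eps<\frac P{P-1}\Bigl(1-\frac1{p-1}-\frac1{P-1}\Bigr)<1-\frac1{p-1},
\]
which also forces $p\neq2$. If there is no such $\tau$, then $\muHa(G)=0$ and each step
is $0$ or $G[p^n]$, so there is nothing to construct.

For $p\geq5$, the hypothesis of Theorem \ref{main} alone gives
$\eps<\frac58<1-\frac1{p-1}$.
\end{remark}

\appendix
\section{Truncated groups}

\begin{lemma}\label{lift}
Every truncated $p$-divisible $\OO$-module $G$ of level $r$ over $\OC$ is the
$p^r$-torsion of a $p$-divisible $\OO$-module.
\end{lemma}

\begin{proof}
Let $M=M(G)$. The sequences $G\xrightarrow{p^j}G\xrightarrow{p^{r-j}}G$ are exact, with
finite flat images. By Theorem \ref{bkf}(c), $M$ is therefore flat over $\ZZ/p^r$, and
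$M/pM=M(G[p])$ is free over $R$. So each $M_i$ is free of rank $h$ over $A/p^r$.

The quotient $M_i/\phi(M_{\sigma^{-1}i})=\omega_{G,i}$ is free of rank $p_i$ over
$\OC/p^r$, and $\xi$ is not a zero divisor in $A/p^r$. Hence there are bases as in
\eqref{basis}. In these bases, $\phi:M_{\sigma^{-1}i}\to M_i$ has matrix
$\mathrm{diag}(1_{q_i},\xi1_{p_i})\,g_i$, with $g_i\in\mathrm{GL}_h(A/p^r)$.

Lift each $g_i$ to $\mathrm{GL}_h(A)$. The same formula defines a graded free module
$\widetilde M$ as in Theorem \ref{bkf}(a), with $\widetilde M/p^r=M$. By
Theorem \ref{bkf}(c), the corresponding $p$-divisible $\OO$-module has $p^r$-torsion $G$.
\end{proof}

\end{document}
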